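\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eps}{\epsilon}
\newcommand{\tmax}{t_{\max}}

\title{Approximate message passing from random initialization:\\
a short proof for $\mathbb{Z}_2$ synchronization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li, Fan and Wei showed that randomly initialized approximate message passing (AMP)
for $\mathbb{Z}_2$ synchronization finds the signal in $O(\frac{\log n}{\lambda-1})$
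iterations, and then follows state evolution for a polynomially long time. We give a
short, self-contained proof of their theorem, with the same error bounds, time horizon,
failure probability and lower limit on $\lambda-1$. The main step is to measure the
non-Gaussian part of the iterate in a norm adapted to the earlier iterates. In this norm,
one inequality derived from Gaussian integration by parts controls the error at every stage
of the algorithm. The proof uses no numerical verification, and it replaces the assumption
$\lambda\le1.2$ by any fixed upper bound.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

In the spiked Wigner model, one estimates a unit vector $v^\star\in\R^n$ from
\begin{equation}\label{eq:model}
M=\lambda v^\star v^{\star\top}+W .
\end{equation}
Here $W$ is symmetric, and its entries on and above the diagonal are independent, with
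$W_{ii}\sim\N(0,\frac2n)$ and $W_{ij}\sim\N(0,\frac1n)$ for $i<j$. Approximate message
passing \cite{DMM} is a standard method for using prior information on $v^\star$. For a
fixed number of iterations and $n\to\infty$, its behavior is described by a scalar
recursion known as state evolution \cite{Bol,BM,MV}.

A random starting point has correlation about $n^{-1/2}$ with the signal, so the algorithm
needs at least logarithmically many steps before this description becomes informative.
The general finite-sample bounds of \cite{RV,Ree} deteriorate at least exponentially
with the number of steps. Li and Wei \cite{LW} reached polynomially many iterations by writing
each iterate as a signal term, a combination of Gaussian vectors and a residual.
Building on that framework, Li, Fan and Wei \cite{LFW} treated random initialization for
$\mathbb{Z}_2$ synchronization. More recently, Chen, Shen and Xu \cite{CSX} obtained an
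analogous result for phase retrieval.

\subsection{This paper: a short analysis of randomly initialized AMP}

We reprove the main theorem of \cite{LFW}. The signal $v^\star$ is uniform on
$\{\pm n^{-1/2}\}^n$ and independent of $W$. Nontrivial estimation is asymptotically
possible exactly when $\lambda>1$ \cite{DAM}.

\paragraph{The AMP algorithm.}
Write $\av{x}=\frac1n\sum_ix_i$. For $t\ge1$, the iteration is
\begin{equation}\label{eq:amp}
x_{t+1}=M\eta_t(x_t)-\av{\eta_t'(x_t)}\,\eta_{t-1}(x_{t-1}),
\qquad \eta_t(x)=\gamma_t\tanh(\pi_tx),
\end{equation}
where $\pi_t=\sqrt{\max\{n(\|x_t\|_2^2-1),1\}}$ and
$\gamma_t=\|\tanh(\pi_tx_t)\|_2^{-1}$.

\paragraph{Random initialization.}
Independently of $(v^\star,W)$, we take
\begin{equation}\label{eq:init}
x_1\sim\N(0,\tfrac1nI_n),\qquad \eta_0(x_0)=0 .
\end{equation}

\subsection{Main contributions and technical ideas}

The proof in \cite{LFW} invokes a master theorem and several further estimates from
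\cite{LW}. Our proof needs neither, and it differs in three places.

\begin{itemize}
\item \emph{An adapted norm for the residual.} Let $f$ be the rescaled denoiser. In the
Euclidean norm, the bound used in \cite{LFW} multiplies the residual by about
$(\E f'^2+\E f''^2)^{1/2}$ at each step. The second summand comes from the fluctuation of the
Onsager coefficient. This factor is estimated there in three separate regimes, under the
assumption $\lambda\le1.2$. We test the residual only against vectors that have small
correlation with every earlier denoised iterate. This makes the second summand harmless,
and the class of test vectors is preserved by the dynamics (Lemma~\ref{lem:contract}).

\item \emph{One scalar inequality.} What remains is to show $\E f'^2<1$, with a margin.
The same inequality makes state evolution a contraction, a step for which \cite{LFW} uses a
numerically checked bound. We prove it in a few lines (Lemma~\ref{lem:scalar}).

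\item \emph{One concentration lemma.} All empirical averages are handled by
Lemma~\ref{lem:lln}. In the initial stage, a recursion for inner products of iterates
replaces the fifth-order expansions and order statistics of \cite{LFW}.
\end{itemize}

Several ingredients are not ours. Gaussian conditioning for AMP goes back to \cite{Bol,BM},
and $\E f'^2<1$ is the analogue of the stability condition in \cite{Bol}. The decomposition
of the iterates, and its combination with uniform concentration, are due to \cite{LW}. Our
Lemma~\ref{lem:decomp} is close in form to the coupling identity of Reeves \cite{Ree}. The division
into phases, the noisy linear recursion for the initial signal, the use of nearly orthogonal
iterates to prove it, and the anti-concentration argument over blocks all come from
\cite{LFW}. The identities in Lemma~\ref{lem:scalar} are standard; see \cite{DAM}.
Closest in aim to Lemma~\ref{lem:contract} is \cite{CSX}, which obtains a contracting error
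recursion under Bolthausen's condition by means of a second-order surrogate, for
$n^{1/3}/\mathrm{polylog}(n)$ iterations. We have not seen the norm used here in earlier work.

\subsection{Notation}

For $a,b\in\R^n$, let $\av{a,b}=\frac1na^\top b$ and $\|a\|=\av{a,a}^{1/2}$. The Euclidean
norm is $\|\cdot\|_2$, and $\one$ is the all-ones vector. Scalar functions and products of
vectors in $\R^n$ act entrywise. The symbols $Z$ and $\Z$ denote a fresh standard Gaussian variable
and vector. An expectation involving them is taken over them alone, with all other quantities
held fixed. The positive constants $c,C$, and those implicit in $O(\cdot)$, $\lesssim$ and
$\asymp$, depend only on $c_0$ and $\Lambda$ in Theorem~\ref{thm:main}. We assume throughout
that $n$ is large in terms of these two numbers, and we set
\[
\delta=\lambda-1,\qquad \eps_t=\sqrt{\frac{t\log n}{n}},\qquad
\tmax=\frac{n\delta^5}{\log^2n}.
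\]

\section{Main results}

The signal strength and the crossing time are
\[
\alpha_{t+1}=\lambda v^{\star\top}\eta_t(x_t),\qquad
\varsigma=\min\{t:|\alpha_t|\ge a_0\},\qquad\text{where } a_0=\tfrac12\sqrt{\lambda^2-1}.
\]
In particular, $\alpha_1=0$. With $h(\tau)=\E\tanh(\tau+\sqrt\tau Z)$, state evolution
started at time $\varsigma$ is
\[
\alpha^\star_\varsigma=|\alpha_\varsigma|,\qquad
\alpha^\star_{t+1}=\lambda\sqrt{h(\alpha_t^{\star2})}\quad(t\ge\varsigma).
\]

\begin{theorem}\label{thm:main}
Fix $c_0>0$ and $\Lambda>1$, and suppose that $1+c_0n^{-1/9}\log n\le\lambda\le\Lambda$.
Run \eqref{eq:amp} from \eqref{eq:init}. On an extension of the probability space there are
i.i.d.\ vectors $\phi_k\sim\N(0,\frac1nI_n)$ such that, with probability $1-O(n^{-10})$,
the following statements hold simultaneously for all $1\le t\le\tmax$.
\begin{itemize}
\item \textbf{(Decomposition and error bound)} We have
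$x_{t+1}=\alpha_{t+1}v^\star+\sum_{k=1}^t\beta_t^k\phi_k+\xi_t$, where
$\|\beta_t\|_2=\|\eta_t(x_t)\|_2=1$ and
\begin{equation}\label{eq:thm-xi}
\|\xi_t\|_2\lesssim\sqrt{\frac{t\log n}{n(\lambda-1)^2}}+\sqrt{\frac{\log^4n}{n(\lambda-1)^3}} .
\end{equation}
\item \textbf{(Crossing time)} We have $\varsigma=O\big(\frac{\log n}{\lambda-1}\big)$.
\item \textbf{(Non-asymptotic state evolution)} If $t\ge\varsigma$, then
\begin{equation}\label{eq:thm-se}
\alpha_t^2=\Bigg(1+O\Bigg(\sqrt{\frac{\big(t+\frac{\log^3n}{\lambda-1}\big)\log n}
{n(\lambda-1)^5}}\Bigg)\Bigg)\alpha_t^{\star2}.
\end{equation}
\end{itemize}
\end{theorem}

\begin{remark}[Comparison with the original statement]
The case $\Lambda=1.2$ is \cite[Theorem 1]{LFW}, and the constant in its time horizon can be
taken to be $1$. In \cite{LFW}, the definition of $\varsigma$ is displayed without the absolute
value, but the proof uses it. It is needed because $x_1\mapsto-x_1$ changes the sign of
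every $\alpha_t$.
\end{remark}

\paragraph{The three phases.}
At first, $\alpha_t$ follows an unstable linear recursion driven by Gaussian noise, which pushes
$|\alpha_t|$ above $n^{-1/3}$. It then grows geometrically until time $\varsigma$. From then on,
both the residual and the distance to state evolution contract by a factor $1-c\delta$
per step, up to new errors.

\section{Proof of Theorem~\ref{thm:main}}

\subsection{Preliminaries}

The four lemmas in this subsection are proved in Appendix~\ref{app}.

\paragraph{Rescaling.}
Condition on $v^\star$ and let $S=\mathrm{diag}(\sqrt nv^\star)$. The pair $(SWS,Sx_1)$ has the
law of $(W,x_1)$, and $\tanh$ is odd. We may therefore assume $v^\star=\one/\sqrt n$. Define
\[
F_q(x)=\frac{\tanh(\sqrt q\,x)}{\sqrt q}\quad(q>0),\qquad F_0(x)=x .
\]
Differentiation gives
\begin{equation}\label{eq:F}
|F_q|\le|x|,\quad 0\le F_q'\le1,\quad |F_q''|\le2\sqrt q,\quad |F_q'''|\le2q,\quad
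|\partial_qF_q|\le|x|^3,\quad|\partial_qF_q'|\le x^2 .
\end{equation}
Put $X_t=\sqrt nx_t$, $m_t=\sqrt n\eta_t(x_t)$ and $m_0=0$. Then $m_t=f_t(X_t)$, where
\[
f_t=\omega_tF_{q_t},\qquad q_t=\max\{\|X_t\|^2-1,\tfrac1n\},\qquad
\omega_t=\|F_{q_t}(X_t)\|^{-1}.
\]
(If $X_t=0$, set $f_t\equiv1$. This will not occur on the event we consider.) The iteration becomes
\begin{equation}\label{eq:scaled}
X_{t+1}=\alpha_{t+1}\one+Wm_t-\av{f_t'(X_t)}\,m_{t-1},\qquad
\alpha_{t+1}=\lambda\av{m_t},\qquad \|m_t\|=1 .
\end{equation}
In particular, $|\alpha_t|\le\lambda$. From now on, $\phi_k$ and $\xi_t$ denote $\sqrt n$ times
the vectors in the theorem, so that \eqref{eq:thm-xi} is a bound on $\|\xi_t\|$.

\paragraph{Gaussian decomposition.}
Apply Gram--Schmidt to $m_1,m_2,\dots$ with respect to $\av{\cdot,\cdot}$, and call the resulting
orthonormal vectors $z_1,z_2,\dots$. If $m_k\in\mathrm{span}(z_1,\dots,z_{k-1})$, choose a new
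orthonormal direction $z_k$ by a fixed measurable rule. Let $P_k$ be the projection onto
$\mathrm{span}(z_1,\dots,z_k)$, and let $\beta_t^k=\av{m_t,z_k}$.

\begin{lemma}\label{lem:decomp}
There are a filtration $(\F_k)_{k\ge0}$ and adapted vectors $\phi_k\sim\N(0,I_n)$, with
$\phi_0=X_1$, such that for $1\le k\le\tmax$ the vector $m_k$ is $\F_{k-1}$-measurable and
$\phi_k$ is independent of $\F_{k-1}$. The residual
$\xi_t=X_{t+1}-\alpha_{t+1}\one-\sum_{k=1}^t\beta_t^k\phi_k$ lies in the range of $P_t$.
With probability $1-O(n^{-10})$, for all $1\le t\le\tmax$ and all $w$ with $\|w\|\le1$,
\begin{equation}\label{eq:dual}
\av{w,\xi_t}=\sum_{k=1}^t\av{w,z_k}\av{\phi_k,m_t}-\av{w,m_{t-1}}\av{f_t'(X_t)}+O(\eps_t).
\end{equation}
\end{lemma}

Coefficient vectors $u=(u^0,u^1,\dots)$ are indexed from $0$ and padded with zeros as needed.
Write $\Phi u=\sum_ku^k\phi_k$. Set $\beta_0=(1,0,0,\dots)$, $\xi_0=0$, and $\beta_t^0=0$ for
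$t\ge1$. Then, for every $t\ge1$,
\[
X_t=V_t+\xi_{t-1},\qquad V_t=\alpha_t\one+G_t,\qquad G_t=\Phi\beta_{t-1},\qquad
\|\beta_{t-1}\|_2=1 .
\]

\paragraph{Concentration.}
The coefficients $\beta_t$ depend on the $\phi_k$, so we need a uniform law of large numbers.

\begin{lemma}\label{lem:lln}
Let $\psi_\theta:\R^3\to\R$ be indexed by a box $\Theta\subset[-n,n]^d$, with $d=O(1)$. Suppose that
$|\psi_\theta(y)|\lesssim1+\|y\|_2^2$, and that $(\theta,y)\mapsto\psi_\theta(y)$ is
$n^{O(1)}$-Lipschitz on $\Theta\times[-n,n]^3$. With probability $1-O(n^{-10})$,
\[
\av{\psi_\theta(\Phi u_1,\Phi u_2,\Phi u_3)}
=\E\,\psi_\theta(\Z\cdot u_1,\Z\cdot u_2,\Z\cdot u_3)+O(\eps_t)
\]
for all $1\le t\le\tmax$, all $\theta\in\Theta$, and all $u_1,u_2,u_3$ in the Euclidean unit ball
of $\R^{t+1}$.
\end{lemma}

We list once the families to which the lemma is applied. Let $x=\alpha+y_1$,
$\tilde x=\tilde\alpha+y_2$, $f=\omega F_q$, $\tilde f=\tilde\omega F_{\tilde q}$ and
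$D_q(x)=x-F_q(x)$. The families are
\begin{gather*}
y_1,\qquad x^2,\qquad f(x),\qquad f(x)\tilde f(\tilde x),\qquad (y_1^2-K)_+,\qquad
q^{-1/2}D_q(y_1),\qquad q^{-1}D_q'(y_1)^2,\\
y_3f(x)-\rho f'(x),\qquad \big(y_3f'(x)-\rho f''(x)\big)^2,\qquad
\big(y_3f'(x)-\rho f''(x)\big)\tilde f(\tilde x).
\end{gather*}
With $B=\Lambda^2+2$, the parameters range over
$\alpha,\tilde\alpha,\omega,\tilde\omega,\rho\in[-B,B]$, $q,\tilde q\in[\frac1n,B]$ and
$K\in[0,n]$. The hypotheses follow from \eqref{eq:F} and $D_q'(x)=\tanh^2(\sqrt qx)\le\sqrt q|x|$.
Let $\mathcal E$ be the event on which \eqref{eq:dual} holds and Lemma~\ref{lem:lln} holds for these
ten families. Apart from one anti-concentration step, the rest of the proof is deterministic
on $\mathcal E$.

\paragraph{Properties of the denoiser.}
Let $\bar h(\tau)=h(\tau)/\tau$, with $\bar h(0)=1$.

\begin{lemma}\label{lem:scalar}
Let $|\alpha|\le\Lambda$ and $\tau=\alpha^2$. Then
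\[
\E F_\tau(\alpha+Z)=\alpha\bar h(\tau),\qquad \E F_\tau(\alpha+Z)^2=\bar h(\tau),\qquad
\E F_\tau'(\alpha+Z)^2=h'(\tau),
\]
and
\begin{equation}\label{eq:scalar}
\frac1{1+\tau}\le\bar h(\tau)\le1,\qquad 0<\frac{h'(\tau)}{\bar h(\tau)}\le1-c\tau .
\end{equation}
\end{lemma}

All later errors are expressed through the nondecreasing sequence
\[
e_t=\eps_t+\max_{s<t}\|\xi_s\| .
\]

\begin{lemma}\label{lem:par}
There is a constant $c_\star\in(0,1)$ such that on $\mathcal E$, whenever $t\le\tmax$ and
$e_t\le c_\star$,
\begin{gather}
q_t=\alpha_t^2+O(e_t),\qquad \omega_t=\bar h(\alpha_t^2)^{-1/2}+O(e_t),\qquad
q_t,\omega_t\le B,\label{eq:par}\\
\kappa_t^2:=\E f_t'(\alpha_t+Z)^2\le1-c\alpha_t^2+Ce_t,\label{eq:kappa}\\
|\alpha_{t+1}|=\lambda\sqrt{h(\alpha_t^2)}+O(e_t).\label{eq:step}
\end{gather}
\end{lemma}

\subsection{A contraction inequality for the residual}

For a constant $L\ge1$, define
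\[
\K_t=\Big\{w\in\R^n:\ \|w\|\le1,\ \ |\av{w,m_s}|\le\tfrac1L\ \text{ for all }s\le t\Big\},
\qquad R_t=\sup_{w\in\K_t}\av{w,\xi_t}.
\]
The set $\K_t$ lies between the balls of radii $1/L$ and $1$. Hence $R_0=0$ and
\begin{equation}\label{eq:equiv}
R_t\le\|\xi_t\|\le LR_t .
\end{equation}

\begin{lemma}\label{lem:contract}
There is a choice of $L\lesssim1$ such that on $\mathcal E$, whenever $1\le t\le\tmax$ and
$e_t\le c_\star$,
\begin{equation}\label{eq:contract}
R_t\le\big(1-c\alpha_t^2+Ce_t^{3/4}\big)R_{t-1}+C\eps_t .
\end{equation}
\end{lemma}

\begin{proof}
Fix $w\in\K_t$. We construct a vector $w^+$ with $\av{w,\xi_t}=\av{w^+,\xi_{t-1}}+O(\eps_t)$,
and show that it lies in a multiple of $\K_{t-1}$. Until the last step, constants do not depend on $L$.
Abbreviate $f=f_t$, $\xi=\xi_{t-1}$, $e=e_t$, and put
\[
u=(0,\av{w,z_1},\dots,\av{w,z_t}),\qquad H=\Phi u,\qquad \rho=\av{w,m_{t-1}} .
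\]
Then $\|u\|_2\le1$, $|\rho|\le1/L$, and $u\cdot\beta_{s-1}=\av{w,m_{s-1}}$ for $1\le s\le t$.

\medskip\noindent\emph{Step 1: construction of $w^+$.}
By \eqref{eq:dual}, $\av{w,\xi_t}=\av{Hf(X_t)-\rho f'(X_t)}+O(\eps_t)$. If $X_t$ is replaced by $V_t$,
this average is $O(\eps_t)$, by Lemma~\ref{lem:lln} and Stein's identity
$\E[(\Z\cdot u)f(\alpha_t+\Z\cdot\beta_{t-1})]=\rho\,\E f'(\alpha_t+Z)$.
Apply the mean value theorem to this average along the segment from $V_t$ to $X_t$. For some
$\vartheta\in[0,1]$, we get
\begin{equation}\label{eq:pull}
\av{w,\xi_t}=\av{w^+,\xi}+O(\eps_t),\qquad
w^+=Hf'(V_t+\vartheta\xi)-\rho f''(V_t+\vartheta\xi).
\end{equation}

\medskip\noindent\emph{Step 2: reduction to Gaussian expectations.}
Let $w^\circ=Hf'(V_t)-\rho f''(V_t)$. By \eqref{eq:F}, we have entrywise
\[
|w^+|+|w^\circ|\lesssim1+|H|,\qquad |w^+-w^\circ|\lesssim(1+|H|)\min\{1,|\xi|\}.
\]
Let $J$ be one of the vectors $H,G_1,\dots,G_t$, and take $K=e^{-1/4}$. Since
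$(y^2-K)_+\le y^8/K^3$, Lemma~\ref{lem:lln} gives
\[
\big\langle(1+J^2)\min\{1,|\xi|\}\big\rangle\le(1+K)\|\xi\|+\av{(J^2-K)_+}
\lesssim Ke+K^{-3}+\eps_t\lesssim e^{3/4}.
\]
For $1\le s<t$ we also have $\|m_s-f_s(V_s)\|\lesssim e$ and $|f_s(V_s)|\lesssim1+|G_s|$. It follows that
\[
\|w^+\|^2=\|w^\circ\|^2+O(e^{3/4}),\qquad
\av{w^+,m_s}=\av{w^\circ,f_s(V_s)}+O(e^{3/4}).
\]
Write $A_s=\alpha_s+\Z\cdot\beta_{s-1}$ and $Y=(\Z\cdot u)f'(A_t)-\rho f''(A_t)$.
By Lemma~\ref{lem:lln} again,
\begin{equation}\label{eq:reduce}
\|w^+\|^2=\E Y^2+O(e^{3/4}),\qquad \av{w^+,m_s}=\E[Yf_s(A_s)]+O(e^{3/4}).
\end{equation}

\medskip\noindent\emph{Step 3: integration by parts.}
Let $\partial_u$ be the derivative with respect to $\Z$ in the direction $u$. For smooth $Q(\Z)$ with
$Q$ and $\partial_uQ$ of polynomial growth, Gaussian integration by parts gives
$\E[YQ]=\E[f'(A_t)\,\partial_uQ]$. Taking $Q=f_s(A_s)$ yields
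\begin{equation}\label{eq:shift}
\E[Yf_s(A_s)]=\av{w,m_{s-1}}\;\E[f'(A_t)f_s'(A_s)].
\end{equation}
Taking $Q=Y$, and integrating by parts once more, yields
\begin{align}
\E Y^2&=\|u\|_2^2\,\kappa_t^2+\rho\,\E\Big[f'(A_t)\big((\Z\cdot u)f''(A_t)-\rho f'''(A_t)\big)\Big]
\notag\\
&=\|u\|_2^2\,\kappa_t^2+\rho^2\,\E f''(A_t)^2 .\label{eq:iso}
\end{align}

\medskip\noindent\emph{Step 4: choice of $L$.}
By \eqref{eq:F} and \eqref{eq:par}, $\E f''(A_t)^2\lesssim q_t\lesssim\alpha_t^2+e$.
Combining \eqref{eq:kappa}, \eqref{eq:reduce} and \eqref{eq:iso}, we obtain
\[
\|w^+\|^2\le1-(c-C/L^2)\,\alpha_t^2+Ce^{3/4}.
\]
Fix $L$ so that $C/L^2\le c/2$. Since $|\av{w,m_{s-1}}|\le1/L$, equation \eqref{eq:shift} and the
Cauchy--Schwarz inequality give, for $1\le s<t$,
\[
L\,|\av{w^+,m_s}|\le\kappa_t\kappa_s+CLe^{3/4}\le1-\tfrac c2\alpha_t^2+C'e^{3/4}.
\]
Here we used \eqref{eq:kappa} at times $s$ and $t$. After adjusting the constants, the last two
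displays show that $w^+\in(1-c\alpha_t^2+Ce^{3/4})\K_{t-1}$. Taking the supremum over $w$ in
\eqref{eq:pull} proves the lemma.
\end{proof}

\subsection{Non-asymptotic analysis of the AMP dynamics}

Define
\[
\mu=\Big(\frac{\lambda^2}{1+a_0^2}\Big)^{1/4}=\Big(\frac{4\lambda^2}{\lambda^2+3}\Big)^{1/4},
\qquad \ell=\Big\lceil\frac{\log n}{\log\mu}\Big\rceil,\qquad T=201\ell+2,\qquad
\bar e=n^{-1/3}\sqrt{\log n}.
\]
Then $\mu-1\asymp a_0^2\asymp\delta$ and $\mu^2\le\lambda$. The assumption
$\delta\gtrsim n^{-1/9}\log n$ gives $T\le\tmax$ and
\begin{equation}\label{eq:scales}
T\asymp\frac{\log n}{\delta}\lesssim n^{1/9},\qquad
\eps_T\lesssim n^{-4/9}\sqrt{\log n},\qquad
T\eps_T\asymp\sqrt{\frac{\log^4n}{n\delta^3}}\lesssim\bar e .
\end{equation}
By \eqref{eq:scalar}, $h$ is increasing and $\lambda\sqrt{h(a^2)}\ge\mu^2a$ for $0\le a\le a_0$.
Thus, when $e_t\le c_\star$, equation \eqref{eq:step} implies
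\begin{equation}\label{eq:grow}
|\alpha_{t+1}|\ge\mu^2\min\{|\alpha_t|,a_0\}-Ce_t .
\end{equation}

We prove three claims in turn and then deduce \eqref{eq:thm-se}.
\begin{itemize}
\item The residual is small during the first $T$ steps:
\begin{equation}\label{claim:short}
\|\xi_t\|\lesssim T\eps_T\quad\text{and}\quad e_t\lesssim\bar e\qquad(t\le T).
\end{equation}
\item Outside a further event of probability at most $n^{-10}$,
\begin{equation}\label{claim:cross}
\varsigma\le T .
\end{equation}
\item After the crossing time, the signal stays large and the residual stays small:
\begin{equation}\label{claim:long}
|\alpha_t|\ge a_0\quad\text{and}\quad\|\xi_t\|\lesssim T\eps_T+\eps_t/\delta
\qquad(\varsigma\le t\le\tmax).
\end{equation}
\end{itemize}
In view of \eqref{eq:scales}, these claims give the first two parts of the theorem.

\subsubsection{Controlling $\xi_t$ when $t\le T$ (Proof of Claim \eqref{claim:short})}

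We use induction on the statement $e_t\le n^{-1/4}$, which holds for $t=1$. Suppose that it holds
at some $t\le T$. For every $s\le t$, the factor in \eqref{eq:contract} is then at most
$1+Cn^{-3/16}\le1+1/T$. Therefore
\[
\|\xi_t\|\le LR_t\le L(1+1/T)^t\,Ct\eps_t\lesssim T\eps_T,
\]
with a constant that does not depend on $t$. Hence $e_{t+1}\lesssim\bar e=o(n^{-1/4})$, which
closes the induction.

\subsubsection{Evolution of $\alpha_t$ up to the crossing time (Proof of Claim \eqref{claim:cross})}

Let $\bar\alpha_t=\max_{s\le t}|\alpha_s|$ and $g_k=\av{\phi_k}\sim\N(0,\frac1n)$.
In Appendix~\ref{app:linear} we prove that on $\mathcal E$, if $2\le t\le T$ and
$\bar\alpha_t\le n^{-2/9}$, then
\begin{equation}\label{claim:linear}
\alpha_{t+1}=\lambda\alpha_t+\lambda g_{t-1}
+O\Big(\big(\bar\alpha_t+n^{-1/3}\big)\,n^{-5/18}\log n\Big).
\end{equation}

\paragraph{Stage I: reaching $n^{-1/3}$.}
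Set $s_i=2+i\ell$ and $S_i=\sum_{j=0}^{\ell-1}\lambda^{-j}g_{s_i+j-1}$. Suppose that $\mathcal E$ holds
and $\bar\alpha_{s_{200}}\le n^{-1/3}$. For each $0\le i<200$, iterating \eqref{claim:linear} gives
\[
\lambda^{-\ell}\alpha_{s_{i+1}}=\alpha_{s_i}+S_i+O\big(\delta^{-1}n^{-11/18}\log n\big).
\]
Since $\lambda^\ell\ge n$, all $200$ events
\[
\mathcal B_i=\big\{|\alpha_{s_i}+S_i|\le C\delta^{-1}n^{-11/18}\log n\big\}
\]
then occur. By Lemma~\ref{lem:decomp}, the variable $\alpha_{s_i}$ and the events $\mathcal B_j$ with
$j<i$ are $\F_{s_i-2}$-measurable. The variable $S_i$ is independent of $\F_{s_i-2}$, and it is Gaussian
with variance $\gtrsim1/(n\delta)$. Bounding its density, we find
\[
\mathbb P(\mathcal B_i\mid\F_{s_i-2})\lesssim\sqrt{n\delta}\;\delta^{-1}n^{-11/18}\log n
\lesssim n^{-1/18}\sqrt{\log n}=o(n^{-1/20}).
\]
Thus $\mathbb P(\bigcap_{i<200}\mathcal B_i)\le n^{-10}$. From now on we work on
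$\mathcal E\setminus\bigcap_{i<200}\mathcal B_i$. There, the first time $t_0$ with
$|\alpha_{t_0}|>n^{-1/3}$ satisfies $2\le t_0\le T-\ell$.

\paragraph{Stage II: geometric growth.}
We show by induction that $|\alpha_{t+1}|\ge\mu|\alpha_t|$ for $t_0\le t<\min\{\varsigma,T\}$.
At such a time, the induction hypothesis gives $|\alpha_t|=\bar\alpha_t>n^{-1/3}$.
\begin{itemize}
\item If $|\alpha_t|\le n^{-2/9}$, we use \eqref{claim:linear}. Lemma~\ref{lem:lln} gives
$|g_{t-1}|\lesssim\eps_T=o(\delta n^{-1/3})$, and $n^{-5/18}\log n=o(\delta)$. Hence
$|\alpha_{t+1}|\ge(\lambda-o(\delta))|\alpha_t|$.
\item If $|\alpha_t|>n^{-2/9}$, we use \eqref{eq:grow}. Since
$e_t\lesssim\bar e=o(\delta n^{-2/9})$, we get $|\alpha_{t+1}|\ge(\mu^2-o(\delta))|\alpha_t|$.
\end{itemize}
Both factors exceed $\mu$. If $\varsigma\ge t_0+\ell$, we would have
$|\alpha_{t_0+\ell}|\ge\mu^\ell n^{-1/3}\ge n^{2/3}>\lambda$, which is impossible. So $\varsigma\le T$.

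\subsubsection{Controlling $\xi_t$ after the crossing time (Proof of Claim \eqref{claim:long})}

The definition of $\tmax$ and the lower bound on $\delta$ give
\begin{equation}\label{eq:room}
\bar e+\eps_t/\delta\lesssim\delta^{3/2}(\log n)^{-1/2}\qquad(t\le\tmax).
\end{equation}
We use induction on the statement
\[
|\alpha_s|\ge a_0\quad\text{and}\quad e_s\le\delta^{3/2}(\log n)^{-1/4}\qquad
\text{for all }\varsigma\le s\le t .
\]
It holds for $t=\varsigma$ by \eqref{claim:short} and \eqref{eq:room}. Suppose that it holds at $t$.
For $\varsigma\le s\le t$ we have $\alpha_s^2\gtrsim\delta$ and $e_s^{3/4}=o(\delta)$, so
\eqref{eq:contract} becomes $R_s\le(1-c\delta)R_{s-1}+C\eps_s$. Summing the geometric series gives
\[
\|\xi_t\|\le LR_t\lesssim R_{\varsigma-1}+\eps_t/\delta\lesssim T\eps_T+\eps_t/\delta,
\]
with a constant that does not depend on $t$. By \eqref{eq:room},
$e_{t+1}\lesssim\delta^{3/2}(\log n)^{-1/2}$. By \eqref{eq:grow},
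$|\alpha_{t+1}|\ge\mu^2a_0-o(\delta^{3/2})\ge a_0$. This closes the induction.

\subsubsection{Approximate state evolution (Proof of Property \eqref{eq:thm-se})}

For $\varsigma\le t\le\tmax$, both $\alpha_t^2$ and $\alpha_t^{\star2}$ lie in $[a_0^2,\lambda^2]$.
For the first this is \eqref{claim:long}. For the second it follows from
$a_0^2\le\lambda^2h(\tau)\le\lambda^2$ on that interval. Since $e_t=o(a_0)$,
equation \eqref{eq:step} can be written as
\[
\log\alpha_{t+1}^2=\log\big(\lambda^2h(\alpha_t^2)\big)+O(e_t/\sqrt\delta).
\]
The derivative of $\log h(\tau)$ with respect to $\log\tau$ is $h'(\tau)/\bar h(\tau)$.
By \eqref{eq:scalar}, it lies in $[0,1-c\delta]$ for $\tau\in[a_0^2,\lambda^2]$. Therefore
$\Delta_t=|\log(\alpha_t^2/\alpha_t^{\star2})|$ satisfies
\[
\Delta_\varsigma=0,\qquad \Delta_{t+1}\le(1-c\delta)\Delta_t+Ce_t/\sqrt\delta .
\]
As $e_t$ is nondecreasing,
\[
\Delta_t\lesssim\frac{e_t}{\delta^{3/2}}
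\lesssim\sqrt{\frac{t\log n}{n\delta^5}}+\sqrt{\frac{\log^4n}{n\delta^6}} .
\]
The right side is $o(1)$ by \eqref{eq:room}. Exponentiating gives \eqref{eq:thm-se} and completes the
proof of Theorem~\ref{thm:main}.\qed

\section{Discussion}

The proof of Lemma~\ref{lem:contract} uses little about $\tanh$. It needs bounded derivatives and a
stability margin $1-\E f'^2$ that is at least a constant multiple of $\E f''^2$, up to small errors.
It may therefore be useful for other priors. We have not tried to improve the exponent $1/9$, and the
constants are not uniform as $\Lambda\to\infty$. Times beyond $\tmax$ are outside the scope of the
argument.

\appendix
\section{Proof of auxiliary lemmas and claims}\label{app}

We use two textbook facts \cite[Sections 2.8, 4.2 and 4.4]{Ver}. The first is Bernstein's inequality:
if $Y_1,\dots,Y_n$ are i.i.d.\ and $\E\exp(|Y_1|/b)\le2$, then
\[
\mathbb P\Big(\Big|\frac1n\sum_iY_i-\E Y_1\Big|>x\Big)
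\le2\exp\big(-cn\min\{x^2/b^2,\,x/b\}\big).
\]
The second concerns nets. For $r\le1$, the unit ball and the unit sphere of $\R^t$ have $r$-nets of size
at most $(3/r)^t$. The operator norm of a symmetric matrix $\Gamma$ is at most twice the maximum of
$|u^\top\Gamma u|$ over a $\frac14$-net of the sphere.

\subsection{Proof of Lemma~\ref{lem:decomp}}

Let $\zeta_1,\zeta_2,\dots$ be i.i.d.\ $\N(0,I_n)$ vectors, independent of everything else. Write
$P_k^\perp=I-P_k$, with $P_0=0$, and define
\[
\phi_k=P_k^\perp Wz_k+P_k\zeta_k,\qquad
\F_k=\sigma\big(X_1,\ (Wz_j,\zeta_j)_{1\le j\le k}\big).
\]
By \eqref{eq:scaled} and induction, $m_k$ and $z_k$ are $\F_{k-1}$-measurable.

We claim that, given $\F_{k-1}$, the matrix $P_{k-1}^\perp WP_{k-1}^\perp$ has the law of
$P_{k-1}^\perp W'P_{k-1}^\perp$, where $W'$ is an independent copy of $W$. This holds for $k=1$.
If it holds for $k$, then orthogonal invariance shows that the three blocks
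\[
\av{z_k,Wz_k},\qquad P_k^\perp Wz_k,\qquad P_k^\perp WP_k^\perp
\]
are conditionally independent. Their laws are $\N(0,\frac2n)$, $\N(0,P_k^\perp)$ and that of
$P_k^\perp W'P_k^\perp$. The remaining part $P_{k-1}Wz_k$ of $Wz_k$ is $\F_{k-1}$-measurable, because
$W$ is symmetric. This proves the claim for $k+1$. It also shows that $\phi_k\sim\N(0,I_n)$ given
$\F_{k-1}$.

For $j<k$ we have $\av{z_j,Wz_k}=\av{Wz_j,z_k}=\av{\phi_j,z_k}$. For $j\ge k$ we have
$\av{\phi_j,z_k}=\av{\zeta_j,z_k}$. Substituting these into $Wz_k=\phi_k-P_k\zeta_k+P_kWz_k$ gives, for
$k\le t$,
\[
Wz_k=\phi_k+\sum_{j=1}^t\big(\av{\phi_j,z_k}+\Gamma_{jk}\big)z_j .
\]
Here $\Gamma$ is the symmetric matrix with $\Gamma_{jk}=-\av{\zeta_k,z_j}$ for $j<k$, and
$\Gamma_{kk}=\av{z_k,Wz_k}-2\av{\zeta_k,z_k}$. Multiply by $\beta_t^k$, sum over $k$, and use
\eqref{eq:scaled}. The result is
\begin{equation}\label{eq:xi}
\xi_t=\sum_{j=1}^t\Big(\av{\phi_j,m_t}+\sum_{k=1}^t\Gamma_{jk}\beta_t^k\Big)z_j
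-\av{f_t'(X_t)}\,m_{t-1},
\end{equation}
which lies in the range of $P_t$.

The entries $(\Gamma_{jk})_{j\le k}$ of column $k$ are $\F_k$-measurable. Given $\F_{k-1}$, they are
independent centered Gaussians, with variance $1/n$ for $j<k$ and $6/n$ for $j=k$. Hence all entries of
$\Gamma$ on and above the diagonal are independent, and $u^\top\Gamma u$ is a centered Gaussian of variance
at most $6/n$ for each fixed unit vector $u$. By a union bound over a $\frac14$-net, the leading $t\times t$
block of $\Gamma$ has operator norm $O(\eps_t)$ with probability $1-O(n^{-11})$. A union bound over $t$,
together with \eqref{eq:xi}, gives \eqref{eq:dual}.\qed

\subsection{Proof of Lemma~\ref{lem:lln}}

Fix $t$, and note that $\eps_t\le1$. The rows of $[\phi_0,\dots,\phi_t]$ are i.i.d.\ $\N(0,I_{t+1})$.
For fixed $(\theta,u_1,u_2,u_3)$, the growth assumption lets us apply Bernstein's inequality with
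$b=O(1)$. For large $C_1$, a deviation greater than $C_1\eps_t$ thus has probability at most
$2\exp(-cC_1t\log n)$. A net of mesh $n^{-C_2}$ for $(\theta,u_1,u_2,u_3)$ has
$\exp(O(C_2t\log n))$ points. Given $C_2$, we can choose $C_1$ so that the bound holds on the whole net
with probability $1-O(n^{-11})$.

Except with exponentially small probability, every row has Euclidean norm at most $n$. The empirical
average is then $n^{O(1)}$-Lipschitz in $(\theta,u_1,u_2,u_3)$. So is the expectation restricted to
$\{\|\Z\|_2\le n\}$, and this restriction changes it by $O(1/n)$. For a large enough constant $C_2$, the
bound therefore extends from the net to all parameters. A union bound over $t$ finishes the proof.\qed

\subsection{Proof of Lemma~\ref{lem:scalar}}

By symmetry and continuity, we may assume $\alpha>0$. Let $A=\tau+\sqrt\tau Z$ and $U=\tanh A$.
The density $p$ of $A$ satisfies $p(-a)=\exp(-2a)p(a)$. Hence $\E\varphi(A)=\E[\varphi(A)U]$ for every
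bounded odd function $\varphi$. Taking $\varphi=\tanh$ and $\varphi=\tanh(1-\tanh^2)$, we obtain
\[
h=\E U=\E U^2,\qquad
h'=\E\big[\tanh'(A)+\tfrac12\tanh''(A)\big]=\E\big[(1-U^2)(1-U)\big]=\E(1-U^2)^2 .
\]
These are the three identities in the lemma. They also show that $0<h'\le1$, so $\bar h\le1$.

Stein's identity gives $\E[AU]=\tau h+\tau(1-h)=\tau$. By the Cauchy--Schwarz inequality,
$\tau^2\le(\tau+\tau^2)h$. This says that $\bar h\ge1/(1+\tau)$, or equivalently $1-h\le\bar h$.
On the event $\{1\le Z\le2\}$ we have $\sqrt\tau\le A\le C$, and so $\E[U^2(1-U^2)]\ge c\tau$. Therefore
\[
h'=1-h-\E[U^2(1-U^2)]\le\bar h-c\tau\le(1-c\tau)\bar h .
\]
This proves \eqref{eq:scalar}.\qed

\subsection{Proof of Lemma~\ref{lem:par}}

Let $\tau=\alpha_t^2$. Lemma~\ref{lem:lln} gives $\|V_t\|^2=1+\tau+O(\eps_t)$. Hence
$\|X_t\|^2=1+\tau+O(e_t)$ and $q_t=\tau+O(e_t)$. In particular, $q_t\le B$ if $c_\star$ is small.

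We next evaluate the averages of $F_{q_t}(X_t)$ and $F_{q_t}(X_t)^2$ in three steps, each with error
$O(e_t)$. First, replace $X_t$ by $V_t$, using that $F_q$ is $1$-Lipschitz. Second, pass to the Gaussian
expectation by Lemma~\ref{lem:lln}. Third, replace $q_t$ by $\tau$, using the bound on $\partial_qF_q$
in \eqref{eq:F}. By Lemma~\ref{lem:scalar}, the outcome is
\[
\av{F_{q_t}(X_t)}=\alpha_t\bar h(\tau)+O(e_t),\qquad
\|F_{q_t}(X_t)\|^2=\bar h(\tau)+O(e_t).
\]
Since $\bar h(\tau)\ge1/(1+\Lambda^2)$, the second relation completes the proof of \eqref{eq:par} for
small $c_\star$. The first then gives \eqref{eq:step}, because
$\alpha_{t+1}=\lambda\omega_t\av{F_{q_t}(X_t)}$. Finally, the bound on $\partial_qF_q'$ gives
\[
\kappa_t^2=\omega_t^2\,\E F_{q_t}'(\alpha_t+Z)^2=h'(\tau)/\bar h(\tau)+O(e_t),
\]
and \eqref{eq:kappa} follows from \eqref{eq:scalar}.\qed

\subsection{Proof of Claim \eqref{claim:linear}}\label{app:linear}

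Let $2\le t\le T$ and $\bar\alpha_t\le n^{-2/9}$. For $s\le t$ we have $\alpha_s^2\le\bar e$, and
$e_s\lesssim\bar e$ by \eqref{claim:short}. Then \eqref{eq:F}, \eqref{eq:scalar} and \eqref{eq:par} give
\begin{equation}\label{eq:nearlin}
q_s\lesssim\bar e,\qquad \omega_s=1+O(\bar e),\qquad |f_s(x)-x|\lesssim\bar e\,(1+|x|^3).
\end{equation}

\paragraph{The iterates are nearly orthonormal.}
Let $1\le s<r\le t$, and write $A_s=\alpha_s+\Z\cdot\beta_{s-1}$ as before. By Lemma~\ref{lem:lln} and
\eqref{eq:nearlin},
\[
\av{m_r,m_s}=\E[f_r(A_r)f_s(A_s)]+O(\bar e)
=\alpha_r\alpha_s+\beta_{r-1}\cdot\beta_{s-1}+O(\bar e)
=\av{m_{r-1},m_{s-1}}+O(\bar e).
\]
Iterating down to $m_0=0$ gives $|\av{m_r,m_s}|\lesssim T\bar e$. The Gram matrix of $m_1,\dots,m_t$
therefore differs from the identity by $O(T^2\bar e)=o(1)$ in operator norm. Consequently,
\begin{equation}\label{eq:proj}
\|P_rw\|^2\le2\sum_{s=1}^r\av{w,m_s}^2\qquad(r\le t,\ w\in\R^n).
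\end{equation}

\paragraph{The mean of $X_t$.}
We have $\av{X_t}=\alpha_t+\av{\Phi\beta_{t-1}}+\av{\xi_{t-1}}$. The vector $\xi_{t-1}$ lies in the range
of $P_{t-1}$, and $\av{\one,m_s}=\alpha_{s+1}/\lambda$. So \eqref{eq:proj} gives
\[
|\av{\xi_{t-1}}|\le\|P_{t-1}\one\|\,\|\xi_{t-1}\|\lesssim\sqrt T\,\bar\alpha_t\,\bar e
\lesssim\bar\alpha_t\,n^{-5/18}\sqrt{\log n}.
\]
Let $\iota$ be the coordinate vector with $\Phi\iota=\phi_{t-1}$. The unit vector $\beta_{t-1}$ has
$\beta_{t-1}^{t-1}\ge0$, and its other coordinates have total length $\|P_{t-2}m_{t-1}\|$.
By \eqref{eq:proj}, it follows that
$\|\beta_{t-1}-\iota\|_2\le\sqrt2\,\|P_{t-2}m_{t-1}\|\lesssim T^{3/2}\bar e$.
Lemma~\ref{lem:lln}, applied to the linear function $y_1$, now gives
\[
|\av{\Phi\beta_{t-1}}-g_{t-1}|\lesssim\eps_T\,T^{3/2}\bar e\lesssim n^{-11/18}\log n .
\]
Thus $\av{X_t}-\alpha_t-g_{t-1}$ is within the error allowed in \eqref{claim:linear}.

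\paragraph{The mean of $m_t$.}
Let $q=q_t$ and $D=D_q$, so that $m_t=\omega_t(X_t-D(X_t))$. The function $D$ is odd, and
$D'(x)^2\le q^2x^4$. Lemma~\ref{lem:lln}, applied to $q^{-1/2}D$ and $q^{-1}D'^2$, therefore gives
\[
|\av{D(G_t)}|\lesssim\sqrt q\,\eps_T,\qquad
\|D'(G_t)\|^2\lesssim q^2+q\eps_T\lesssim\bar e^2 .
\]
Put $d=\|X_t-G_t\|$. Then $d\lesssim|\alpha_t|+\bar e\lesssim n^{-2/9}$, so $\sqrt q\,d\lesssim\bar e$.
Since $|D''|\le2\sqrt q$, Taylor's theorem yields
\[
|\av{D(X_t)}|\lesssim\sqrt q\,\eps_T+\bar e\,d+\sqrt q\,d^2
\lesssim\sqrt{\bar e}\,\eps_T+\bar e\,(|\alpha_t|+\bar e).
\]
We also have $\omega_t=1+O(\bar e)$ and $|\av{X_t}|\lesssim|\alpha_t|+\bar e$. Hence
\[
\frac{\alpha_{t+1}}{\lambda}=\av{m_t}=\av{X_t}+O\big(\bar e\,|\alpha_t|+n^{-11/18}\log n\big).
\]
Combining this with the estimate of $\av{X_t}$ proves \eqref{claim:linear}.\qed

\end{document}
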